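\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\subjclass[2020]{46E35, 26D10, 35P30}
\keywords{Sobolev embeddings, distance function, Hardy's inequality, inradius.}
\title{Sobolev embeddings, inscribed balls and Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Prinari and Zagati showed that, for $q\le p$, the embedding of $\mathcal{D}^{1,p}_0$ into $L^q$ forces a summability condition on the distance from the boundary, and that this condition is sufficient on every open set exactly when $p$ exceeds the dimension. We give a short proof of their theorem, with the same constants. Necessity follows from one explicit trial function, a maximum of first eigenfunctions of inscribed balls. It requires neither the Lane-Emden equation nor a comparison principle. Sufficiency rests on Hardy's inequality, which we obtain in a few lines by shrinking Voronoi cells.
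\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Poincar\'e inequalities on open sets}
Throughout the paper, $\Omega\subsetneq\mathbb{R}^N$ is a nonempty open set, $1<p<\infty$ and $1\le q\le p$. The space $\mathcal{D}^{1,p}_0(\Omega)$ is obtained by completing $C^\infty_0(\Omega)$ in the norm $\|\nabla u\|_{L^p(\Omega)}$. The continuous embedding $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ amounts to the positivity of
\[
\lambda_{p,q}(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u\|^p_{L^q(\Omega)}}.
\]
We abbreviate $\lambda_{p,p}$ to $\lambda_p$. This positivity can be characterized through capacities \cite[Chapter 15]{Maz} or through the $p$-torsion function \cite{BR}. Brasco, Prinari and Zagati \cite{BPZ} determined when it can be read off from the simpler quantities
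\[
d_\Omega(x):=\operatorname{dist}(x,\partial\Omega)\qquad\mbox{and}\qquad r_\Omega:=\sup_\Omega d_\Omega.
\]
Our aim is to give a simpler proof of their answer.

\subsection{Main results}
For $q<p$, the answer is \cite[Theorem 5.1]{BPZ}. It states that
\[
\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)\qquad\Longrightarrow\qquad d_\Omega\in L^{\frac{pq}{p-q}}(\Omega),
\]
with the estimate
\begin{equation}\label{intro}
\lambda_{p,q}(\Omega)\,\|d_\Omega\|^p_{L^{\frac{pq}{p-q}}(\Omega)}\le\lambda_p(B_1),
\end{equation}
where $B_1$ is the unit ball. For $q=p$, \cite[Theorems 5.4 and 5.6]{BPZ} give
\[
\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)\qquad\Longrightarrow\qquad r_\Omega<+\infty,
\]
and
\[
\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)\mbox{ is compact}\qquad\Longrightarrow\qquad \lim_{R\to\infty}\|d_\Omega\|_{L^\infty(\Omega\setminus B_R)}=0.
\]
Sets with the last property are called {\it quasibounded}. The three implications can be reversed if $p>N$, and none of them can be reversed if $p\le N$.

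We prove all these statements, with their constants, in Theorems \ref{thm:sub}, \ref{thm:cont} and \ref{thm:comp}. Besides textbook facts on Sobolev spaces, we only use that the first eigenfunction of a ball is bounded and radially decreasing. The applications to the limit $p\to\infty$ given in \cite{BPZ} are not discussed here.

The theorems have two substantial ingredients: estimate \eqref{intro}, and Hardy's inequality for $p>N$.

\begin{rem}[Comparison with earlier proofs, necessity]
For $p=2$, van den Berg \cite[Theorem 3]{vBe} obtained the summability of $d_\Omega$ from a trial function built directly on $d_\Omega$. His constant degenerates as $q\nearrow p$, so this does not give \eqref{intro}. The only proof of \eqref{intro} known to us is the one in \cite{BPZ}. It takes the positive solution of $-\Delta_p w=w^{q-1}$ in $\Omega$ and computes its $L^q$ norm. It then compares $w$ with the solutions in inscribed balls, by the comparison principle of \cite{BPZ0}, and estimates the latter by Picone's inequality.

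We keep the idea of using inscribed balls, but we solve no equation in $\Omega$. We place on each ball its first eigenfunction, at a suitable height, and take the maximum of finitely many of these functions. The existence theory, the comparison principle and Picone's inequality are all replaced by the monotonicity of one function of a real variable (Lemma \ref{lm:ball}). Two classical ideas lie behind this: small multiples of a first eigenfunction are subsolutions of sub-homogeneous problems, and subsolutions are stable under maxima. We use them in the variational form familiar from the theory of sub- and superminimizers, see for example \cite{KM}.
\end{rem}

\begin{rem}[Comparison with earlier proofs, sufficiency]
As in \cite{vBe,BPZ}, the converse implications are deduced from Hardy's inequality. Its validity on every $\Omega$ for $p>N$, which is quoted in \cite{BPZ}, is due to Lewis \cite{Le} and Wannebo \cite{Wa}. Avkhadiev \cite{Av} found the constant $((p-N)/p)^p$ by approximating $\Omega$ with unions of cubes. Goel, Pinchover and Psaradakis \cite{GPP} gave three more proofs. One takes minima of supersolutions with poles at finitely many boundary points. The two shorter ones rely on the distributional inequality $\Delta d_\Omega\le (N-1)/d_\Omega$.

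Our proof never differentiates $d_\Omega$. It is the classical one-dimensional proof by dilations and Minkowski's inequality, carried out in the Voronoi cells of a finite subset of $\partial\Omega$. Splitting a set according to the nearest piece of its boundary is an old device, used by Makai for convex polygons (see \cite{PZ}).

The remaining arguments are standard. The compactness criterion is due to Adams (see \cite{Ad,AF}), and its derivation from Hardy's inequality follows \cite{BPZ}. The counterexamples for $p\le N$ are the sets of \cite{BPZ}, which we check directly.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:prel} collects the standard facts we need. Section \ref{sec:ball} contains the lemma on inscribed balls and Section \ref{sec:hardy} the proof of Hardy's inequality. The embedding theorems are stated and proved in Section \ref{sec:emb}.

\section{Preliminaries}\label{sec:prel}

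\subsection{Notation}
We write $B_r(x)$ for the open ball of radius $r$ and center $x$, and $B_r=B_r(0)$. The Hardy constant of $\Omega$ is
\[
\mathfrak{h}_p(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u/d_\Omega\|^p_{L^p(\Omega)}}.
\]
The closure of $C^\infty_0(\Omega)$ in $W^{1,p}(\Omega)$ is denoted by $W^{1,p}_0(\Omega)$, and its elements are extended by zero outside $\Omega$. By Fatou's Lemma, the inequalities defining $\lambda_{p,q}(\Omega)$ and $\mathfrak{h}_p(\Omega)$ extend to $W^{1,p}_0(\Omega)$. If $\lambda_p(\Omega)>0$, then $\mathcal{D}^{1,p}_0(\Omega)=W^{1,p}_0(\Omega)$ with equivalent norms.

We set $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. These operations preserve $W^{1,p}_0(\Omega)$. At almost every point, the functions $u\vee v$ and $u\wedge v$, together with their gradients, coincide with $u$ and $v$ in some order. Moreover, if $z\in W^{1,p}(\mathbb{R}^N)$ and $0\le z\le v$ for some $v\in W^{1,p}_0(B)$, with $B$ a ball, then $z\in W^{1,p}_0(B)$. See \cite[Chapter 1]{HKM} for these facts.

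\subsection{The first eigenfunction of the ball}
The infimum $\lambda_p(B_1)$ is attained in $W^{1,p}_0(B_1)$ by a bounded nonnegative function \cite{Li}. By the P\'olya-Szeg\H{o} inequality \cite{Ka}, its radially decreasing rearrangement is again a minimizer. Dividing it by its supremum, we obtain $\varphi\in W^{1,p}_0(B_1)$ such that
\begin{equation}\label{phi}
\int_{B_1}|\nabla\varphi|^p\,dx=\lambda_p(B_1)\int_{B_1}\varphi^p\,dx,\qquad 0\le\varphi\le1,\qquad \lim_{y\to0}\varphi(y)=\varphi(0)=1.
\end{equation}
We also recall that $\lambda_p(B_r(x))=r^{-p}\,\lambda_p(B_1)$, by scaling.

\subsection{Removing points}
The following well-known fact is needed only for the counterexamples.

\begin{lemma}\label{lm:points}
Let $1<p\le N$ and let $A\subseteq\mathbb{R}^N$ be open. If $S\subset\mathbb{R}^N$ has finitely many points in each bounded set, then $C^\infty_0(A)\subset W^{1,p}_0(A\setminus S)$.
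\end{lemma}

\begin{proof}
For $k\ge2$, let $\eta_k(x)$ be $0$ for $|x|\le k^{-2}$, be $1$ for $|x|\ge k^{-1}$, and be $\log(k^2|x|)/\log k$ in between. Since $N\ge2$, we have
\[
\int_{\mathbb{R}^N}|\nabla\eta_k|^N\,dx=N\,|B_1|\,(\log k)^{1-N}\to0.
\]
Hence $\|\nabla\eta_k\|_{L^p(\mathbb{R}^N)}\to0$, by H\"older's inequality on $B_1$. Given $\psi\in C^\infty_0(A)$, let $a_1,\dots,a_m$ be the points of $S$ in its support. The Lipschitz functions $\psi\,\prod_{j}\eta_k(\cdot-a_j)$ have compact support in $A\setminus S$ and converge to $\psi$ in $W^{1,p}(\mathbb{R}^N)$.
\end{proof}

\section{Eigenfunctions of inscribed balls}\label{sec:ball}

Let $1\le q<p$. We call $\mathcal{K}$ the set of nonnegative functions in $W^{1,p}_0(\Omega)$ with bounded support. Since $\mathcal{K}\subset L^q(\Omega)$, the functional
\[
F(u)=\frac1p\int_\Omega|\nabla u|^p\,dx-\frac1q\int_\Omega u^q\,dx
\]
is finite on $\mathcal{K}$. To each $a\in\Omega$ we attach a height $h(a)$ and a function $v_a\in\mathcal{K}$, given by
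\begin{equation}\label{va}
h(a)=\left(\frac{d_\Omega(a)^p}{\lambda_p(B_1)}\right)^{\frac1{p-q}},\qquad v_a(x)=h(a)\,\varphi\left(\frac{x-a}{d_\Omega(a)}\right).
\end{equation}

\begin{lemma}\label{lm:ball}
For every $a\in\Omega$ and every $u\in\mathcal{K}$, we have $F(u\vee v_a)\le F(u)$.
\end{lemma}

\begin{proof}
Let $B=B_{d_\Omega(a)}(a)$. The height was chosen so that $\lambda_p(B)=h(a)^{q-p}$. Thus the function
\[
g(s)=\lambda_p(B)\,\frac{s^p}{p}-\frac{s^q}{q}
\]
is decreasing on $[0,h(a)]$. The function $z=u\wedge v_a$ belongs to $W^{1,p}_0(B)$ and satisfies $0\le z\le v_a\le h(a)$. Using in turn the definition of $\lambda_p(B)$, the monotonicity of $g$ and \eqref{phi}, we get
\[
F(z)\ge\int_B g(z)\,dx\ge\int_B g(v_a)\,dx=F(v_a).
\]
Since $F(u\vee v_a)+F(z)=F(u)+F(v_a)$, the claim follows.
\end{proof}

\section{Hardy's inequality}\label{sec:hardy}

\begin{thm}[Hardy's inequality]\label{thm:hardy}
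If $p>N$, then
\[
\mathfrak{h}_p(\Omega)\ge\left(\frac{p-N}{p}\right)^p.
\]
\end{thm}

\begin{proof}
Let $u\in C^\infty_0(\Omega)$ and let $E\subset\partial\Omega$ be finite and nonempty. For $y\in E$, consider the Voronoi cell
\[
V_y=\Big\{x\in\mathbb{R}^N\,:\,|x-y|<|x-y'|\ \mbox{ for every }y'\in E\setminus\{y\}\Big\}.
\]
These cells are disjoint and cover $\mathbb{R}^N$ up to finitely many hyperplanes. Since $u(y)=0$, for $x\ne y$ we have
\[
\frac{|u(x)|}{|x-y|}\le\int_0^1|\nabla u(y+t\,(x-y))|\,dt.
\]
The cell $V_y$ is convex and contains $y$. Hence, for $0<t<1$, the map $x\mapsto y+t\,(x-y)$ sends $V_y$ into itself, with Jacobian $t^N$. Minkowski's integral inequality then gives
\[
\left\|\frac{u}{|\cdot-y|}\right\|_{L^p(V_y)}\le\int_0^1t^{-\frac Np}\,\|\nabla u\|_{L^p(V_y)}\,dt=\frac{p}{p-N}\,\|\nabla u\|_{L^p(V_y)}.
\]
Summing the $p$-th powers over $y\in E$, we obtain
\[
\int_\Omega\frac{|u(x)|^p}{\operatorname{dist}(x,E)^p}\,dx\le\left(\frac{p}{p-N}\right)^p\int_\Omega|\nabla u|^p\,dx.
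\]
Now let $E$ increase to a countable dense subset of $\partial\Omega$. Then $\operatorname{dist}(\cdot,E)$ decreases to $d_\Omega$, and we conclude by monotone convergence.
\end{proof}

\section{Embedding theorems}\label{sec:emb}

\subsection{The sub-homogeneous case}

\begin{thm}\label{thm:sub}
Let $1\le q<p<\infty$.
\begin{enumerate}
\item[(i)] If $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$, then $d_\Omega\in L^{\frac{pq}{p-q}}(\Omega)$ and
\begin{equation}\label{upper}
\lambda_{p,q}(\Omega)\left(\int_\Omega d_\Omega^{\frac{pq}{p-q}}\,dx\right)^{\frac{p-q}{q}}\le\lambda_p(B_1).
\end{equation}
\item[(ii)] If $p>N$ and $d_\Omega\in L^{\frac{pq}{p-q}}(\Omega)$, then $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ and
\begin{equation}\label{lower}
\lambda_{p,q}(\Omega)\left(\int_\Omega d_\Omega^{\frac{pq}{p-q}}\,dx\right)^{\frac{p-q}{q}}\ge\mathfrak{h}_p(\Omega)\ge\left(\frac{p-N}{p}\right)^p.
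\end{equation}
\item[(iii)] If $p\le N$, there is an open set $\mathcal{T}\subsetneq\mathbb{R}^N$ with $d_\mathcal{T}\in L^1(\mathcal{T})\cap L^\infty(\mathcal{T})$ and $\mathcal{D}^{1,p}_0(\mathcal{T})\not\hookrightarrow L^q(\mathcal{T})$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take a dense sequence $\{a_i\}_{i\ge1}$ in $\Omega$. With the notation \eqref{va}, our trial function is
\[
U_n=v_{a_1}\vee\dots\vee v_{a_n}\in\mathcal{K}\setminus\{0\}.
\]
For $0\le t\le1$ we have $U_n=(t\,U_n)\vee v_{a_1}\vee\dots\vee v_{a_n}$. Applying Lemma \ref{lm:ball} $n$ times, we get $F(U_n)\le F(t\,U_n)$. The derivative of $t\mapsto F(t\,U_n)$ at $t=1$ is therefore nonpositive, which means that
\[
\int_\Omega|\nabla U_n|^p\,dx\le\int_\Omega U_n^q\,dx.
\]
The left-hand side is at least $\lambda_{p,q}(\Omega)\,\|U_n\|^p_{L^q(\Omega)}$, so
\[
\lambda_{p,q}(\Omega)\,\|U_n\|_{L^q(\Omega)}^{p-q}\le1.
\]
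For fixed $x\in\Omega$, the continuity of $d_\Omega$ and \eqref{phi} give $v_a(x)\to h(x)$ as $a\to x$. Hence $U_n$ increases to $\sup_i v_{a_i}\ge h$. By monotone convergence,
\[
\lambda_{p,q}(\Omega)\,\|h\|_{L^q(\Omega)}^{p-q}\le1.
\]
By the definition of $h$, this is \eqref{upper}. Since $\lambda_{p,q}(\Omega)>0$, the integral in \eqref{upper} is finite.

\vskip.2cm\noindent
(ii) By Theorem \ref{thm:hardy}, we have $\mathfrak{h}_p(\Omega)\ge((p-N)/p)^p>0$. For $u\in C^\infty_0(\Omega)$, H\"older's inequality gives
\[
\|u\|^p_{L^q(\Omega)}\le\left\|\frac{u}{d_\Omega}\right\|^p_{L^p(\Omega)}\|d_\Omega\|^p_{L^{\frac{pq}{p-q}}(\Omega)}\le\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\mathfrak{h}_p(\Omega)}\,\|d_\Omega\|^p_{L^{\frac{pq}{p-q}}(\Omega)}.
\]
This proves \eqref{lower} and the embedding.

\vskip.2cm\noindent
(iii) For every integer $k\ge0$, split $[0,1]^{N-1}\times[k,k+1]$ into cubes of side $2^{-k}$. Let $S$ be the set of the centers of all these cubes, and define
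\[
\mathcal{T}=\Big((0,1)^{N-1}\times(0,+\infty)\Big)\setminus S.
\]
Since $S\subset\partial\mathcal{T}$, we have
\begin{equation}\label{tower}
d_\mathcal{T}(x)\le\sqrt N\,2^{-k-1},\qquad\mbox{for }x\in\mathcal{T}\mbox{ with }k\le x_N\le k+1.
\end{equation}
Thus $d_\mathcal{T}$ is bounded and summable. Fix $\psi\in C^\infty_0((0,1)^N)\setminus\{0\}$ and put $\psi_k(x)=\psi(x-k\,\mathbf{e}_N)$. These functions have disjoint supports, and they belong to $W^{1,p}_0(\mathcal{T})$ by Lemma \ref{lm:points}. Testing with $\psi_1+\dots+\psi_m$, we get
\[
\lambda_{p,q}(\mathcal{T})\le m^{1-\frac pq}\,\frac{\|\nabla\psi\|^p_{L^p(\mathbb{R}^N)}}{\|\psi\|^p_{L^q(\mathbb{R}^N)}},\qquad\mbox{for every }m\ge1.
\]
As $q<p$, this forces $\lambda_{p,q}(\mathcal{T})=0$.
\end{proof}

\subsection{The homogeneous case: continuity}

\begin{thm}\label{thm:cont}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)$, then $r_\Omega<+\infty$ and $\lambda_p(\Omega)\,r_\Omega^p\le\lambda_p(B_1)$.
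\item[(ii)] If $p>N$ and $r_\Omega<+\infty$, then $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)$ and $\lambda_p(\Omega)\,r_\Omega^p\ge\mathfrak{h}_p(\Omega)$.
\item[(iii)] If $p\le N$, the set $\mathcal{P}=\mathbb{R}^N\setminus\mathbb{Z}^N$ satisfies $r_\mathcal{P}<+\infty$ and $\mathcal{D}^{1,p}_0(\mathcal{P})\not\hookrightarrow L^p(\mathcal{P})$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For every $a\in\Omega$, the inclusion $B_{d_\Omega(a)}(a)\subseteq\Omega$ gives $\lambda_p(\Omega)\,d_\Omega(a)^p\le\lambda_p(B_1)$. Take the supremum over $a$.

\vskip.2cm\noindent
(ii) Use $\|u\|_{L^p(\Omega)}\le r_\Omega\,\|u/d_\Omega\|_{L^p(\Omega)}$ and Theorem \ref{thm:hardy}.

\vskip.2cm\noindent
(iii) We have $r_\mathcal{P}\le\sqrt N/2$. Lemma \ref{lm:points} gives $C^\infty_0(B_R)\subset W^{1,p}_0(\mathcal{P})$, so $\lambda_p(\mathcal{P})\le R^{-p}\,\lambda_p(B_1)$ for every $R>0$. Hence $\lambda_p(\mathcal{P})=0$.
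\end{proof}

\subsection{The homogeneous case: compactness}

\begin{thm}\label{thm:comp}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If the embedding $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)$ is compact, then $\Omega$ is quasibounded.
\item[(ii)] If $p>N$ and $\Omega$ is quasibounded, then the embedding $\mathcal{D}^{1,p}_0(\Omega)\hookrightarrow L^p(\Omega)$ is compact.
\item[(iii)] If $p\le N$, the set $\mathcal{T}$ of Theorem \ref{thm:sub} is quasibounded, and the embedding $\mathcal{D}^{1,p}_0(\mathcal{T})\hookrightarrow L^p(\mathcal{T})$ is continuous without being compact.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $\Omega$ is not quasibounded, it contains infinitely many disjoint balls of the same radius. Translate a fixed nonzero test function into each of them. The resulting sequence is bounded in $\mathcal{D}^{1,p}_0(\Omega)$ and has no subsequence converging in $L^p(\Omega)$.

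\vskip.2cm\noindent
(ii) Since $d_\Omega$ is Lipschitz and vanishes at infinity, it is bounded. By Theorem \ref{thm:cont}, a bounded sequence $\{u_n\}$ in $\mathcal{D}^{1,p}_0(\Omega)$ is then bounded in $W^{1,p}(\mathbb{R}^N)$. By Rellich's Theorem and a diagonal argument, a subsequence converges in $L^p(B_R)$ for every $R>0$. Moreover, Theorem \ref{thm:hardy} gives
\[
\|u_n\|_{L^p(\Omega\setminus B_R)}\le\frac{p}{p-N}\,\|d_\Omega\|_{L^\infty(\Omega\setminus B_R)}\,\|\nabla u_n\|_{L^p(\Omega)}.
\]
The right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$. Hence the subsequence converges in $L^p(\Omega)$.

\vskip.2cm\noindent
(iii) The set $\mathcal{T}$ is quasibounded by \eqref{tower}. It lies in the slab $\{0<x_1<1\}$, so the one-dimensional Poincar\'e inequality gives $\lambda_p(\mathcal{T})\ge1$. In particular, $\mathcal{D}^{1,p}_0(\mathcal{T})=W^{1,p}_0(\mathcal{T})$. The translates $\psi_k$ from the proof of Theorem \ref{thm:sub} are bounded in this space. They have disjoint supports and the same positive $L^p$ norm, so no subsequence converges in $L^p(\mathcal{T})$.
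\end{proof}

\end{document}
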